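\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\on}{\operatorname}
\newcommand{\Tr}{\on{Tr}}
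\newcommand{\Jac}{\on{Jac}}
\newcommand{\Hess}{\on{Hess}}
\newcommand{\Crit}{\on{Crit}}
\newcommand{\val}{\on{val}}
\newcommand{\cl}{\on{cl}}

\begin{document}

\title{Quantum cohomology of non-projective toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the projectivity hypothesis from the Batyrev presentation of the quantum cohomology of a compact toric orbifold. For any proper toric Deligne--Mumford stack we construct a Novikov ring, the completed algebra of a monoid of one-cycles, over which stable maps define a quantum product, and we identify this product with a formal Batyrev ring. To count curves of all degrees we use gauged maps. Whenever their generating series converge, they define a direct factor of the Batyrev ring with the dimension of the orbifold cohomology. We determine the domain of convergence over the Novikov field. It is non-empty for certain non-projective manifolds, obtained by running a toric minimal model program out of order, and it is empty for Oda's threefold. This answers a question of Gonz\'alez and Woodward.
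\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Danilov--Jurkiewicz theorem \cite{danilov} describes the rational cohomology of any complete simplicial toric variety as a Stanley--Reisner ring modulo linear relations. Batyrev \cite{bat} proposed to obtain the quantum cohomology by deforming the monomial relations to binomial ones. Gonz\'alez and Woodward \cite[Theorems 1.7, 1.15]{gw} proved this for compact toric orbifolds with projective coarse moduli space: a completion of Batyrev's ring is the quantum cohomology at a distinguished bulk deformation. They observe that the classical theorem needs no projectivity, and ask whether some convergence condition would give a quantum theorem in the non-projective case \cite[Remark 1.8(3)]{gw}.

The first difficulty is to define the quantum cohomology. A non-projective complete toric variety carries a non-zero effective one-cycle that is homologous to zero. Its Mori cone contains a line, so the usual Novikov ring does not exist. Moreover the stable maps in a given homology class need not form a bounded family.

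In this paper we prove two presentations. The first uses stable maps and holds for every proper toric orbifold. Homology classes are replaced by a finer invariant of curves, and the unbounded families disappear when the coefficient ring is completed. The second uses gauged maps, counts all degrees, and holds whenever the series involved converge. Both rest on one observation: although the fan is not projective, any \emph{two} of its cones belong to a projective fan.

\begin{notation}\label{not1}
\begin{enumerate}
\item (Toric orbifolds) Let $N$ be an abelian group of rank $n\ge1$ with generators $b_1,\dots,b_k$. Let $M=\on{Hom}(N,\Z)$ and $\g_\Z=\ker(\Z^k\to N)$. The torus $G=\g_\Z\otimes\C^\times$, of dimension $r=k-n$, acts on $X=\C^k$ with weights $\mu_i(d)=d_i$. Put $c_1=\sum_i\mu_i$.

Let $\Sigma$ be a complete simplicial fan in $N_\R$ with one of the $b_i$ chosen on each ray, so that cones are subsets of $\{1,\dots,k\}$. The indices not chosen form the set $S$ of \emph{spurious} indices. Put
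\[ U=\{x\in X \mid \{i : x_i=0\}\in\Sigma\},\qquad Y=[U/G].\]
Every proper toric Deligne--Mumford stack \cite{bcs} of positive dimension has this form, and adding spurious vectors does not change $Y$. We write $\uY$ for the coarse moduli space, $T$ for its torus, and $I_Y$ for the inertia stack.

\item (Curve monoid) A \emph{wall} $e$ is a cone of codimension one. It has a primitive normal $\pm n_e\in M$ and gives an invariant curve $C_e\subset\uY$. Let $P$ be the commutative monoid generated by the $C_e$, with relations
\begin{equation}\label{rel} \on{div}_0(\chi^m)=\on{div}_\infty(\chi^m) \end{equation}
for the zeros and poles of each character $\chi^m$, $m\in\nu^\perp$, on each invariant surface $V(\nu)\subset\uY$. Cancellation is not imposed.

\item (Novikov ring) Let $\Lambda_Y$ be the completion of $\C[P]$ at the maximal ideal $\m$ spanned by the monomials $Q^p$, $p\neq0$. Call $p$ \emph{bounded} if it has only finitely many expressions as a sum of generators. Then $\Lambda_Y$ consists of all formal sums $\sum a_pQ^p$ over bounded $p$, and $Q^p=0$ in $\Lambda_Y$ for the other $p$. Introduce variables $y_i$, $i\in S$, and let $\n$ be the maximal ideal of $\Lambda_Y[[y]]$. Put
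\[ QH(Y)=H(I_Y)\otimes\Lambda_Y[[y]],\qquad QH_T(Y)=H_T(I_Y)\,\widehat\otimes\,\Lambda_Y[[y]].\]

\item (Formal Batyrev ring) For a maximal cone $\sigma$ and $v\in N$ let
\[ c(\sigma,v)=\sum_e |n_e(v)|\,C_e\in P,\]
summed over the walls crossed by a ray in the direction $v$ from a generic point of $\sigma$. Let $R$ be the $\C[P]$-algebra with basis $w_v$, $v\in N$, and product
\[ w_uw_v=Q^{c(\sigma,u)+c(\sigma,v)}\,w_{u+v},\qquad\text{where } u+v\in\sigma.\]
These are well defined by Lemma \ref{rays}. Let $\widehat R$ be the $\n$-adic completion of $R[y]$. For $m\in M$ put $\partial_mw_v=m(v)w_v$, and let
\[ W=\sum_{i\notin S}w_{b_i}+\sum_{i\in S}y_iw_{b_i}.\]
\end{enumerate}
\end{notation}

Our first result has no hypothesis on the fan beyond completeness.

\begin{theorem}\label{mainA} {\rm (Batyrev presentation without projectivity)}
Twisted stable maps of genus zero to $Y$ have a deformation-invariant class in $P$. Those of a given bounded class form proper stacks, and define quantum products $\star_\tau$ on $QH_T(Y)$ and $QH(Y)$. There is a canonical class $\tau\in\n\, QH_T(Y)$ and an isomorphism of $\Lambda_Y[[y]]$-algebras
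\[ \kappa:\widehat R\to(QH_T(Y),\star_\tau),\qquad \kappa(\partial_mW)=m\in H^2_T(\on{pt}).\]
Consequently
\[ \widehat R/\lan\partial_mW,\ m\in M\ran\cong(QH(Y),\star_\tau).\]
If $S$ is large enough, every bulk deformation in $\m\Lambda_Y\otimes H(I_Y)$, including zero, is obtained by specializing $y$.
\end{theorem}

For non-projective $Y$ this theorem discards some curves. The next one keeps all degrees.

\begin{notation}
\begin{enumerate}
\item (Gauged invariants) For $d\in\g_\Z$ let $Y_d$ be the quotient by $G$ of the space of tuples in $\bigoplus_iH^0(\P^1,\mathcal O(d_i))$ whose generic value lies in $U$. It is smooth and proper (Lemma \ref{repeat}). For $\alpha\in H_G(X,\Q)=\Q[\g]$ put
\[ \lan\alpha\ran_d=\int_{Y_d}\alpha\prod_{d_i<0}\mu_i^{-d_i-1},\qquad \Tr(\alpha)=\sum_{d\in\g_\Z}\lan\alpha\ran_d\,Q^d.\]

\item (Gauged quantum cohomology) Let $\F$ be a complete valued field of characteristic zero and $d\mapsto Q^d$ a homomorphism $\g_\Z\to\F^\times$. The main cases are $\F=\C$ and the universal Novikov field $\F=\Lambda$ with real exponents, where $Q^d=q^{\omega(d)}$ for a class $\omega\in\g^\vee_\R$. We say that $\Tr$ \emph{converges at $Q$} if every $\Tr(\alpha)$ converges unconditionally. In that case let
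\[ QH^{\rm g}(Y,Q)=\F[\g]/\{\alpha\mid\Tr(\alpha\beta)=0\text{ for all }\beta\}.\]

\item (Jacobian ring) The uncompleted Batyrev ring is
\[ \Jac(Q)=\F[x_1^{\pm1},\dots,x_k^{\pm1}]\Big/\Big\lan x^d-Q^d,\ \sum_im(b_i)x_i\Big\ran_{d\in\g_\Z,\ m\in M}.\]
Its points are the critical points of $\sum_i x_i$ on $\{x^d=Q^d\}$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{mainB} {\rm (Presentation in all degrees)}
Suppose that $\Tr$ converges at $Q$. There is an idempotent $E\in\Jac(Q)$ such that $\mu_i\mapsto Ex_i$ induces an isomorphism
\[ QH^{\rm g}(Y,Q)\cong E\Jac(Q),\qquad\text{and}\qquad\dim_\F E\Jac(Q)=\dim H(I_Y).\]
If $Y=X\qu_\omega G$ is projective and $Q=q^\omega$, this factor is the product $\Jac_+$ of the local rings at the critical points with all $\val x_i>0$. It is then a specialization of $(QH(Y),\star_\tau)$.
\end{theorem}

Thus both rings reduce to the ring of \cite{gw} in the projective case. It remains to decide when the series converge. Let $\cC(Y)\subset\g_\R^\vee$ be the set of $\omega$ for which $\Tr$ converges at $q^\omega$ over $\Lambda$.

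\begin{theorem}\label{mainC} {\rm (Convergence)}
\begin{enumerate}
\item The set $\cC(Y)$ is an open convex cone, determined by the finite criterion of Theorem \ref{flags}. For $\omega\in\cC(Y)$ the series also converge over $\C$ for small $q>0$.
\item If each maximal cone of $\Sigma$ occurs at some time $t\in\R$ in the toric minimal model program $X\qu_{\omega-tc_1}G$, then $\omega\in\cC(Y)$. There is a smooth non-projective toric fourfold with such a class.
\item For Oda's threefold, $\Tr$ diverges at every $Q$, over every $\F$. So does the small quantum product, whatever values are assigned to the invariants of the non-proper moduli spaces.
\end{enumerate}
\end{theorem}

In case (2), for generic $\omega$, the idempotent $E$ selects the transitions of the program that $Y$ has not undergone; see Theorem \ref{mmp}.

\begin{remark}
\begin{enumerate}
\item (Earlier presentations) Projective toric manifolds were treated by Givental \cite{giv}, Iritani \cite{iri:conv} and Fukaya--Oh--Ohta--Ono \cite{fooo}. The most general earlier toric result known to us is that of Coates--Corti--Iritani--Tseng \cite{ccit:mirror,ccit:hodge}. It gives the big equivariant quantum cohomology when $\uY$ is semi-projective, which for proper $Y$ means projective.

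We apply their mirror theorem to auxiliary projective stacks, and we use their version of the Givental--Brown recursion \cite{brown}. The passage from the mirror theorem to the ring follows \cite{iri:big,ccit:hodge}. The ring $R$ is a form of Mumford's toric degeneration, described by wall-crossing as in Gross--Hacking--Keel \cite{ghk}. The new points in Theorem \ref{mainA} are the properness statement and the lift of the theory to $P$.

\item (Earlier residue formulas) The invariants $\lan\alpha\ran_d$ are those of Morrison--Plesser \cite{mp}; see also Cieliebak--Salamon \cite{cs}. For projective fans with nef anticanonical class, Batyrev--Materov \cite{bm} conjectured a residue formula for closely related series. It was proved by Szenes--Vergne \cite{sv} and Borisov \cite{bor}. Borisov defines his series and evaluates it on a Hessian without assuming projectivity, for triangulations of reflexive polytopes, but assumes it in his main theorem. The flags in Section \ref{conv} come from \cite{sv}, and the description of residues by a Bezoutian comes from Scheja--Storch \cite{ss}. The stacks in Theorem \ref{mainC}(2) are complete $\C^\times$-quotients of the kind studied by Bia\l ynicki-Birula--Sommese \cite{bbs}.

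\item (Scope) By Theorem \ref{mainC}(3), there is no quantum product over the Novikov field for all proper toric orbifolds. One must change the coefficients or assume convergence. We do not construct stable map invariants for unbounded classes. We also obtain $\tau$ and $\kappa$ from the mirror map, rather than from the affine gauged maps used in \cite{gw}.
\end{enumerate}
\end{remark}

We close the introduction with two examples.

\begin{example}\label{oda}
\begin{enumerate}
\item (Projective space) For $Y=\P^n$ the relations \eqref{rel} identify all invariant lines. So $\Lambda_Y=\C[[Q]]$ and $w_{b_1}\cdots w_{b_{n+1}}=Q$.

\item (Oda's threefold \cite{oda}) Let $a_1,a_2,a_3$ be a basis of $\Z^3$, and put $a_0'=-a_1-a_2-a_3$ and $a_i'=a_0'+a_i$. With $i\in\{1,2,3\}$ read cyclically, the ten maximal cones are
\[ \lan a_1,a_2,a_3\ran,\quad\lan a_i,a_{i+1},a_i'\ran,\quad\lan a_{i+1},a_i',a_{i+1}'\ran,\quad\lan a_0',a_i',a_{i+1}'\ran.\]
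This fan triangulates the boundary of the convex hull of the seven vectors, which has four triangular and three quadrilateral facets. So $c_1$ is nef, and it vanishes only on the three disjoint curves $C_i=V(a_{i+1},a_i')$. These have normal bundle $\mathcal O(-1)^{\oplus2}$ and correspond to the relations $a_i+a_{i+1}'=a_{i+1}+a_i'$. Their sum is homologous to zero.

In $P$ we have $V(a_i,a_{i+1})=V(a_{i+1},a'_{i+1})$ and
\begin{align*}
V(a_{i+1},a_{i+2})&=V(a_i,a_{i+1})+C_i,\\
V(a_i',a_{i+1}')&=V(a_{i+1}',a_{i+2}')+C_{i+1}.
\end{align*}
Hence these nine curves satisfy $p=p+C_1+C_2+C_3$ and are unbounded. The three lines in $V(a_0')\cong\P^2$ have a common class $C_0$. On any other invariant surface, the $C_i$ and these lines are disjoint negative curves, so both sides of each relation involve an unbounded curve. Thus $\Lambda_Y=\C[[Q_0,Q_1,Q_2,Q_3]]$. The relations in $\widehat R$ include
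\[ w_{a_i}w_{a'_{i+1}}=Q_i\,w_{a_{i+1}}w_{a_i'},\qquad w_{a_1'}w_{a_2'}w_{a_3'}=Q_0\,w_{a_0'}^2.\]
\end{enumerate}
\end{example}

\section{Stable maps without a polarization}

This section constructs the quantum product over $\Lambda_Y$ and checks that the ring $R$ is well defined.

\begin{lemma}\label{class} {\rm (Class of a one-cycle)}
There is an additive map from effective one-cycles on $\uY$ to $P$ which sends $C_e$ to $C_e$, refines the homology class, and is constant in connected families of stable maps.
\end{lemma}

\begin{proof}
First let $Z$ be a cycle invariant under $T'=\ker\chi^m$, with $m$ primitive. We claim that the two limits of its $T$-translates are equal in $P$. It suffices to treat an irreducible curve $Z$ that is not $T$-invariant. Let $O_\nu$ be the orbit containing its generic point. The $T'$-orbits in $O_\nu$ have codimension at most one, and they have dimension at most one because $Z$ is $T'$-invariant. So $O_\nu$ is a surface, $m\in\nu^\perp$, and $Z$ is the closure of a level set of $\chi^m$. The two limits are the two sides of \eqref{rel}.

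Choose a projective toric modification $\pi:\widetilde Y\to\uY$. An irreducible component of the Chow variety of one-cycles on $\widetilde Y$ is a projective $T$-variety with finitely many fixed points. Any two of these are joined by a chain of closures of one-dimensional orbits. Indeed, let $\xi$ be a generic one-parameter subgroup and $Z_0$ the limit under $\xi$ of a general point. Any fixed point $Z_1$ is a limit of general points. The corresponding limit of closures of $\xi$-orbits is a connected $\xi$-invariant set of dimension at most one containing $Z_0$ and $Z_1$. Its components meet at fixed points, and each lies in the closure of a $T$-orbit. In such a closure the fixed points and one-dimensional orbits form the one-skeleton of a polytope, which is connected.

Two irreducible components that meet share a fixed point. So by the first paragraph, the element $\pi_*Z_1\in P$ is the same for all fixed points $Z_1$ in a connected component of the Chow variety.

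Every orbit of $\uY$ is the isomorphic image of an orbit of $\widetilde Y$. Hence every effective cycle is $Z=\pi_*\widetilde Z$ with $\widetilde Z$ effective. Assign to $Z$ the element of $P$ attached to the component of $\widetilde Z$. Since push-forward commutes with specialization, this is the class of $\lim_{s\to0}\xi(s)Z$ for generic $\xi$. It is therefore additive and independent of the lift. Given a family of stable maps over a smooth connected curve, lift the generic cycle after a finite base change and extend the lift using properness of the Chow variety. This shows that the class is constant.
\end{proof}

\begin{proposition}\label{proper} {\rm (Properness)}
For bounded $p\in P$, the twisted stable maps to $Y$ of genus zero and class $p$ with $l$ markings form a proper Deligne--Mumford stack $\overline{\mathcal M}_{0,l}(Y,p)$.
\end{proposition}

\begin{proof}
By the main theorem of \cite{aov}, the stack of twisted stable maps to $Y$ is algebraic, locally of finite presentation, and proper and quasi-finite over the stack of stable maps to $\uY$. No projectivity is assumed for this. The latter stack satisfies the valuative criteria: their proof by resolution of indeterminacy, semistable reduction and contraction of unstable components \cite[Section 4.2]{fp} uses only that the target is proper. By Lemma \ref{class} the maps of class $p$ form an open and closed substack. It remains to show that they form a bounded family.

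Each non-constant component has a non-zero class in $P$. Since $p$ is bounded, there are finitely many possibilities for the number of such components and their classes. Stability then bounds the number of constant components. Finally, consider a map $\P^1\to\uY$ of given homology class whose generic point lies in $O_\nu$. It is determined by the pull-backs of a basis of characters $\chi^m$ of $O_\nu$. The degree of such a rational function is the intersection number of the curve with $\on{div}_0(\chi^m)\subset V(\nu)$, minus the length of the cancellation with the poles. So the degree is at most this intersection number. The latter depends only on the homology class, because $H^2(\uY,\Q)\to H^2(V(\nu),\Q)$ is onto. Hence these maps form a bounded family.
\end{proof}

The class in $P$ is additive under gluing and unchanged by forgetting markings. The virtual classes of \cite{agv}, and their compatibility with these two operations, are constructed on each connected component of the moduli stack without reference to a polarization. We obtain genus zero descendant invariants for bounded classes, with values in $H_T(\on{pt})=\C[\t]$. Every summand of a bounded class is bounded. So the associativity, string, dilaton and topological recursion relations hold over $\Lambda_Y$ with their usual proofs.

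We write $a^\pm=\max(\pm a,0)$. When maximal cones $\sigma,\sigma'$ share a wall $e$, we take $n_e$ to be positive on $\sigma'$.

\begin{lemma}\label{rays} {\rm (Classes of rays)}
The element $c(\sigma,v)$ does not depend on the generic point chosen, and it vanishes exactly when $v\in\sigma$. For adjacent $\sigma,\sigma'$ there is $A(v)\in P$ with
\begin{equation}\label{cross}
c(\sigma,v)=A(v)+n_e(v)^+C_e,\qquad c(\sigma',v)=A(v)+n_e(v)^-C_e.
\end{equation}
The product on $R$ is well defined and associative, and for each $\sigma$ the map
\[ r_\sigma:R\to\C[P][N],\qquad w_v\mapsto Q^{c(\sigma,v)}t^v\]
is a ring homomorphism.
\end{lemma}

\begin{proof}
The ray from a generic point $x$ crosses $e$ exactly when $n_e(v)\ne0$ and $x\in e-\R_{\ge0}v$. This is a simplicial cone whose facets are $e$ and the cones $\nu-\R_{\ge0}v$, for $\nu$ a facet of $e$. Let $x$ cross a hyperplane at a generic point.

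If the hyperplane does not contain $v$, the cycle changes only when $x$ crosses a wall $e$, and then it changes by $|n_e(v)|C_e$. Suppose that the hyperplane contains $v$. For each $\nu$ such that $x$ crosses $\nu-\R_{\ge0}v$, the walls containing $\nu$ on one side of the hyperplane are exchanged for those on the other side. In the rank two lattice of $V(\nu)$ we have $|n_e(v)|=|\det(v,u_e)|$, where $u_e$ is the primitive generator of the image of $e$. So the exchange is the relation \eqref{rel} for $m=\det(v,\cdot)$. This proves independence of $x$ and \eqref{cross}. The ray crosses no wall exactly when $v\in\sigma$.

Let $v=v_1+\dots+v_l$ and $D(\sigma)=\sum_jc(\sigma,v_j)$. If $n_e(v)\ge0$, then \eqref{cross} gives $D(\sigma)=D(\sigma')+n_e(v)C_e$. The maximal cones containing $v$ are connected through walls containing $v$, so $D$ takes a common value $D_0$ on them. Following a ray in the direction $v$ gives $D(\sigma)=D_0+c(\sigma,v)$ for every $\sigma$. For $l=2$ this says that the product is well defined and that $r_\sigma$ is multiplicative. It also shows that both bracketings of $w_{v_1}w_{v_2}w_{v_3}$ equal $Q^{D_0}w_v$.
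\end{proof}

\section{The mirror map and the formal Batyrev ring}\label{mirror}

Here we lift the $I$-function to $\Lambda_Y$, show that it lies on Givental's cone, and deduce Theorem \ref{mainA}.

\begin{notation}
\begin{enumerate}
\item (Bases) A \emph{basis} is a set $\sigma$ of $n$ indices such that the $b_j$, $j\in\sigma$, span $N_\R$. It need not lie in $\Sigma$. Write $v_j$ for the coordinates of $v\in N$ in this basis, and $b_{ij}$ for those of $b_i$. The dual basis is $\lambda_j\in M_\Q$. The associated chart is $[\C^n/G_\sigma]$, where $|G_\sigma|$ is the index in $N$ of the subgroup generated by the $b_j$. Counting fixed points gives $\dim H(I_Y)=\sum_{\sigma\in\Sigma}|G_\sigma|$. In sums like this one, $\sigma$ runs over the maximal cones.

\item (Local degrees) Let
\begin{align*}
K_\sigma&=\{d\in\g_\R\mid d_i\ge0\text{ for }i\notin\sigma\},\\
\K_\sigma&=\{d\in\g_\Q\mid d_i\in\Z_{\ge0}\text{ for }i\notin\sigma\}.
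\end{align*}
Both are freely generated by the vectors $d^i=\epsilon_i-\sum_{j\in\sigma}b_{ij}\epsilon_j$, $i\notin\sigma$, where $\epsilon_i$ is the standard basis of $\Z^k$.

\item (Homology classes) For $v$ in a cone $\sigma\in\Sigma$ put $\Psi(v)=\sum_{j\in\sigma}v_j\epsilon_j$. Let $\delta_e\in\g_\Q$ be the homology class of $C_e$. If $\sigma=e\cup\{j\}$ and $\sigma'=e\cup\{j'\}$, it is the relation supported on $\sigma\cup\sigma'$ with $j$-th entry $1/|n_e(b_j)|$. By \eqref{cross}, the homology class of $c(\sigma,v)$ is $\Psi(v)-\sum_{j\in\sigma}v_j\epsilon_j$.
\end{enumerate}
\end{notation}

Since $\Sigma$ is complete, some $d\in\g_\Z$ has all $d_i>0$. So for generic $\omega$ the git quotient $X\qu_\omega G$ is either empty or a proper toric stack with projective coarse moduli space. Its maximal cones are the bases $\sigma$ for which $\omega$ is positive on $K_\sigma\setminus0$.

\begin{lemma}\label{pairs} {\rm (Pairs of cones)}
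For $\sigma,\sigma'\in\Sigma$ the cone $K_\sigma+K_{\sigma'}$ contains no line. Hence $\sigma$ and $\sigma'$ lie in the fan of a common git quotient of $X$.
\end{lemma}

\begin{proof}
Let $d\in K_\sigma\cap(-K_{\sigma'})$. Then $\{i:d_i<0\}\subset\sigma$ and $\{i:d_i>0\}\subset\sigma'$ are cones of $\Sigma$ with no common ray. The vector $\sum d_i^-b_i=\sum d_i^+b_i$ lies in the relative interior of both. So both are the zero cone, and $d=0$. Now choose a generic $\omega$ positive on $(K_\sigma+K_{\sigma'})\setminus0$.
\end{proof}

For $d\in\K_\sigma$ define $\cl_\sigma(d)=\sum_{i\notin\sigma}d_i\,c(\sigma,b_i)\in P$.

\begin{lemma}\label{lift} {\rm (Lifting of degrees)}
Let $\sigma,\sigma'\in\Sigma$ share a wall $e$. If $d\in\K_\sigma$, $d'\in\K_{\sigma'}$ and $d=d'+h\delta_e$ with $h\in\Z_{\ge0}$, then
\[ \cl_\sigma(d)=\cl_{\sigma'}(d')+hC_e.\]
In particular $\cl(d):=\cl_\sigma(d)$ is the same for all $\sigma\in\Sigma$ with $d\in\K_\sigma$.
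\end{lemma}

\begin{proof}
Write $\sigma=e\cup\{j\}$ and $\sigma'=e\cup\{j'\}$, and let $i$ run over the indices outside $\sigma\cup\sigma'$. For these $d_i=d_i'$. By \eqref{cross},
\begin{align*}
\cl_\sigma(d)&=\sum d_iA(b_i)+\Big(d_{j'}n_e(b_{j'})+\sum d_in_e(b_i)^+\Big)C_e,\\
\cl_{\sigma'}(d')&=\sum d_iA(b_i)+\Big(d'_j|n_e(b_j)|+\sum d_in_e(b_i)^-\Big)C_e.
\end{align*}
Apply $n_e$ to the relation $d$ among $b_1,\dots,b_k$. This shows that the two coefficients of $C_e$ differ by $(d_j-d_j')|n_e(b_j)|=h$. For the last claim, the cones with $d\in\K_\sigma$ are those containing $\{i:d_i\notin\Z_{\ge0}\}$. They are connected through walls, and we apply the case $h=0$.
\end{proof}

Let $u_i\in H^2_T(Y)$ be the class of $\{x_i=0\}$. At the fixed point $\sigma$ it restricts to $\lambda_i$ if $i\in\sigma$, and to zero otherwise. The components of $I_Y$ are indexed by the \emph{box elements}, the $v\in N$ with all entries of $\Psi(v)$ less than one. Write $1_v$ for their units. For $d\in\bigcup_{\sigma\in\Sigma}\K_\sigma$ put $v(d)=\sum_i\lceil d_i\rceil b_i$ and
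\[ \bI_d=\prod_{i=1}^k\frac{\prod_{a\le0}(u_i+az)}{\prod_{a\le d_i}(u_i+az)}\,1_{v(d)},\qquad
\bI=z\sum_dQ^{\cl(d)}\prod_{i\in S}y_i^{d_i}\ \bI_d,\]
where $a$ runs over $d_i+\Z$. The restriction $\bI_d|_\sigma$ vanishes unless $d\in\K_\sigma$, and it does not depend on the rest of the fan. The sum converges $\n$-adically, because $c(\sigma,b_i)\neq0$ for $i\notin\sigma\cup S$.

\emph{Givental's cone} consists of the series
\[ z+\mathbf t(z)+\sum_{p,l,a}\frac{Q^p}{l!}\Big\lan\mathbf t(-\psi),\dots,\mathbf t(-\psi),\frac{\phi^a}{z-\psi}\Big\ran_{0,l+1,p}\phi_a.\]
Here $\phi_a,\phi^a$ are dual bases of the localized equivariant cohomology of $I_Y$. The input $\mathbf t$ vanishes modulo $\n$ and is polynomial in $z$ modulo each power of $\n$. Our $z$ is the negative of the one in \cite{ccit:mirror}.

The mirror theorem \cite[Theorem 31]{ccit:mirror} is the following statement. For a git quotient $X\qu_\omega G$ as above, the series $z\sum_ds^d\bI_d$ lies on Givental's cone. The $s^d$ are distinct monomials in the usual Novikov variables and in variables attached to the spurious indices, and $s^{\delta_e}$ is the Novikov monomial of $C_e$.

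To state the recursion, let $\beta$ be a representable $T$-invariant cover, with two markings, of the curve joining adjacent fixed points $\sigma,\sigma'$. Let $h$ be its degree over $C_e$. Let $z_\beta$ be the weight of the cotangent line of the coarse domain at $\sigma$; it is a negative rational multiple of some $\lambda_j$. In (C1) and (C2) below we take components in the sectors prescribed by $\beta$.

\begin{proposition}\label{char} {\rm (Recursive description of the cone)}
A series $f\equiv z$ modulo $\n$, with coefficients rational in $z$, lies on Givental's cone of $Y$ if and only if the following hold for all maximal $\sigma\in\Sigma$.
\begin{itemize}
\item[(C1)] Away from $0$ and $\infty$, $f|_\sigma$ has only simple poles, at the points $z_\beta$.
\item[(C2)] $\on{Res}_{z_\beta}f|_\sigma=Q^{hC_e}\,r_\beta\,f|_{\sigma'}(z_\beta)$, where $r_\beta\in\C(\t)$ depends only on $\beta$ and the two charts.
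\item[(C3)] The expansion of $f|_\sigma$ at $z=0$ lies on the cone of the chart $[\C^n/G_\sigma]$, that is, of the theory of $BG_\sigma$ twisted by the inverse Euler class of $\C^n$.
\end{itemize}
\end{proposition}

\begin{proof}
For projective $\uY$ and the usual Novikov ring this is \cite[Theorem 41]{ccit:mirror}. We go through the argument to see that it applies over $\Lambda_Y$, with the same $r_\beta$.

Apply virtual localization, in the form \cite{ckl} that needs no global embedding, to the stacks of Proposition \ref{proper}. The fixed loci are indexed by decorated trees whose edges are covers $\beta$. The class of a tree is the sum of the $hC_e$ over its edges. Its contribution is a product of vertex, edge and flag factors \cite[Theorem 9.32]{liu}, each computed within one or two charts.

Consider the trees whose last marking maps to $\sigma$. If this marking lies on an edge $\beta$, then $\psi=z_\beta$, which gives a simple pole. Removing the edge leaves an arbitrary term of $f|_{\sigma'}$, and the factor for smoothing the node evaluates this term at $z_\beta$. This gives (C2). Otherwise the marking lies on a contracted component, where $\psi$ is nilpotent, and the only pole is at $z=0$. This gives (C1). Summing over the branches attached to that component adds the polar parts just found to the input $\mathbf t|_\sigma$, which gives (C3). The only property of degrees used is additivity under gluing of trees, and this holds in $P$.

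Conversely, let $f$ satisfy the three conditions, and let $f'$ be the point of the cone with the same polynomial part. Suppose that $f\equiv f'$ modulo $\n^l$. By (C2) their polar parts at the $z_\beta$ agree modulo $\n^{l+1}$. By (C1), so do their regular parts at $z=0$. By (C3) the regular part determines the polar part at $z=0$. Hence $f=f'$ by induction.
\end{proof}

\begin{theorem}\label{mirrorthm} {\rm (Mirror theorem)}
The series $\bI$ lies on Givental's cone of $Y$.
\end{theorem}

\begin{proof}
Let $\sigma,\sigma'\in\Sigma$ be adjacent. By Lemma \ref{pairs} both charts lie in a git quotient $Y'$ of $X$. Apply the mirror theorem and the recursive description to $Y'$. We find that the series $z\sum_{d\in\K_\sigma}s^d\bI_d|_\sigma$, in independent variables $s^{d^i}$, satisfies (C1) and (C3). Comparing coefficients in (C2) gives
\[ \on{Res}_{z_\beta}(z\bI_d|_\sigma)=r_\beta\,(z\bI_{d-h\delta_e}|_{\sigma'})(z_\beta)\quad\text{for all }d.\]
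Now substitute $s^d=Q^{\cl_\sigma(d)}\prod_{i\in S}y_i^{d_i}$. This is a continuous ring homomorphism, so it preserves (C1) and (C3). Both sides of the last display vanish unless $d\in\K_\sigma$ and $d-h\delta_e\in\K_{\sigma'}$. So Lemma \ref{lift} turns it into (C2) for $\bI$. Apply Proposition \ref{char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The first assertions are Lemma \ref{class} and Proposition \ref{proper}. Enlarge $S$ so that the $b_i$, $i\in S$, include all ray generators and all box elements. Then the $w_{b_i}$, $i\in S$, generate $R$ over $\C[P]$. The original case follows by setting the new variables to zero.

We first extend $\bI$ to a map on $R$. For $\sigma\in\Sigma$ define a linear map $g_\sigma$ on $\C[N]$ by
\[ g_\sigma(t^v)=\prod_{j\in\sigma}\frac{\prod_{a\le0}(\lambda_j+az)}{\prod_{a\le-v_j}(\lambda_j+az)}\ 1_{v-\sum_j\lfloor v_j\rfloor b_j},\qquad a\in-v_j+\Z.\]
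Put $W_\sigma=\sum_{j\in\sigma}t^{b_j}$ and $F_\sigma=\exp((r_\sigma W-W_\sigma)/z)$. For $f\in R[y]$ define a localized class $\cI(f)$ by $\cI(f)|_\sigma=g_\sigma(r_\sigma(f)F_\sigma)$. Expanding the exponential shows that
\begin{equation}\label{deriv}
\bI=z\,\cI(1),\qquad z\partial_{y_i}\cI(f)=\cI(w_{b_i}f)\quad\text{for }f\in R.
\end{equation}
From $g_\sigma(t^{v+b_j})=(\lambda_j-v_jz)g_\sigma(t^v)$ we get $g_\sigma((\partial_mW_\sigma)F+z\partial_mF)=m\,g_\sigma(F)$ for any $F$. Taking $F=F_\sigma$ gives
\begin{equation}\label{linear} \cI(\partial_mW)=m\,\cI(1).\end{equation}

Next consider the fundamental solution
\[ L_\tau\phi=\phi+\sum_{p,l,a}\frac{Q^p}{l!}\Big\lan\phi,\tau,\dots,\tau,\frac{\phi^a}{z-\psi}\Big\ran_{0,l+2,p}\phi_a,\]
which satisfies $z\partial_\alpha L_\tau=L_\tau\circ(\alpha\star_\tau)$. The string, dilaton and topological recursion relations imply that every point of the cone is $zL_\tau\Upsilon$. Here $\tau\equiv0$ and $\Upsilon\equiv1$ modulo $\n$, and $\Upsilon$ has no negative powers of $z$; see \cite{giv:frob} and \cite[Appendix B]{ccit:twisted}. By Theorem \ref{mirrorthm} we may define $\tau$ and $\Upsilon$ by $\cI(1)=L_\tau\Upsilon$.

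These classes are not localized. Indeed, the expansion of $\cI(1)$ at $z=\infty$ has coefficients in $H_T(I_Y)$. By Proposition \ref{proper}, $L_{\tau'}^{\pm1}$ preserves this property when $\tau'$ is not localized. Suppose that $\tau=\tau'+\delta$ with such a $\tau'$ and with $\delta\equiv0$ modulo $\n^l$. Then
\[ L_{\tau'}^{-1}\cI(1)\equiv\Upsilon+\delta/z\pmod{\n^{l+1}},\]
so $\delta$ is not localized modulo $\n^{l+1}$. By induction $\tau$ is not localized, and hence neither is $\Upsilon$.

Put $\Theta(f)=L_\tau^{-1}\cI(f)$. By \eqref{deriv},
\[ \Theta(w_{b_i}f)=(z\partial_{y_i}+\partial_{y_i}\tau\,\star_\tau)\,\Theta(f),\qquad f\in R,\ i\in S.\]
So no $\Theta(f)$ is localized or has negative powers of $z$. The element $\Upsilon|_{z=0}$ is invertible for $\star_\tau$. Define
\[ \kappa(f)=(\Upsilon|_{z=0})^{-1}\star_\tau\Theta(f)|_{z=0}.\]
Then $\kappa(1)=1$ and $\kappa(w_{b_i}f)=\partial_{y_i}\tau\star_\tau\kappa(f)$. Since the $w_{b_i}$ generate, $\kappa$ is a ring homomorphism. It extends to $\widehat R$, and $\kappa(\partial_mW)=m$ by \eqref{linear}.

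Modulo $\n$, the restriction $\cI(w_v)|_\sigma$ is $g_\sigma(t^v)$ if $v\in\sigma$, and zero otherwise. Hence
\[ \kappa(w_v)\equiv\phi_v:=\prod_ju_j^{\lfloor\Psi_j(v)\rfloor}\,1_{v-\sum_j\lfloor\Psi_j(v)\rfloor b_j}\pmod\n.\]
The $\phi_v$ form a basis of $H_T(I_Y)$, by the Stanley--Reisner description of each component of $I_Y$. Thus $\kappa$ is a map of completed free modules that is an isomorphism modulo $\n$, and so it is an isomorphism. Dividing by the equivariant parameters gives the non-equivariant presentation.

Finally, enlarge $S$ until the $\phi_{b_i}$, $i\in S$, span $H(I_Y)$. Since $\partial_{y_i}\tau\equiv\phi_{b_i}$, the formal implicit function theorem shows that the non-equivariant $\tau(y)$ takes every value in $\m\Lambda_Y\otimes H(I_Y)$.
\end{proof}

\section{Dimensional equality via a splitting formula}

In this section we prove a quadratic identity for the series $\Tr$. It holds coefficient by coefficient for every complete fan, and Theorem \ref{mainB} follows from it by linear algebra.

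\begin{lemma}\label{repeat} {\rm (Repeating weights)}
Given integers $l_i\ge0$, let $U_l$ be the set of $(\xi_i)\in\bigoplus_i\C^{l_i}$ with $(|\xi_i|)\in U$. Let $G$ act on the $i$-th summand with weight $\mu_i$. Then $[U_l/G]$ is empty or a smooth proper toric Deligne--Mumford stack. In particular this holds for $Y_d$, where $l_i=(d_i+1)^+$.
\end{lemma}

\begin{proof}
The map $(\xi_i)\mapsto(|\xi_i|)$ from $U_l$ to $U\cap\R_{\ge0}^k$ is proper. It is equivariant for the projection of $G$ to its positive real subgroup, which has compact kernel. That subgroup acts properly on $U\cap\R^k_{\ge0}$ with compact quotient, since $Y$ is proper. So $G$ acts properly on $U_l$ with compact quotient.
\end{proof}

We work equivariantly for $(\C^\times)^k$. The weights $\mu_i$ lift to independent variables $x_i$, and the equivariant parameter $m\in M$ is $\pi_m=\sum_im(b_i)x_i$. Regard $\mathcal R=\Q[x_1^{\pm1},\dots,x_k^{\pm1}]$ as an algebra over $\Q[\g_\Z]$ by $Q^d=x^d$. Write $\Tr^T$ for the equivariant series.

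The fixed components of $Y_d$ correspond to the maximal cones $\sigma\in\Sigma$ with $d\in K_\sigma$. Each is a $G_\sigma$-gerbe over $\prod_{i\notin\sigma}\P^{d_i}$, with hyperplane classes $x_i$. Its virtual normal bundle has Euler class $\prod_{j\in\sigma}x_j^{d_j+1}$. So localization gives $\Tr^T=\sum_{\sigma\in\Sigma}\Tr_\sigma$, where
\begin{equation}\label{local}
\Tr_\sigma(f)=\frac1{|G_\sigma|}\sum_{d\in\g_\Z}Q^d\ \on{CT}\Big(fx^{-d}\prod_{j\in\sigma}x_j^{-1}\Big).
\end{equation}
Here we substitute $x_j=\lambda_j-\sum_{i\notin\sigma}b_{ij}x_i$ for $j\in\sigma$, expand at $x_i=0$, $i\notin\sigma$, and take the constant term.

Formula \eqref{local} is $\Q[\g_\Z]$-linear in $f\in\mathcal R$. Every element of $\mathcal R$ is a polynomial times some $Q^d$, because some $d$ has all $d_i>0$. Hence $\Tr^T$ extends to $\mathcal R$, and its coefficients are polynomials on $\t$. Setting the equivariant parameters to zero gives $\Tr$, which therefore vanishes on the ideal generated by the $\pi_m$.

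By the Cauchy--Binet formula, with the sum taken over all bases,
\begin{equation}\label{hess}
\begin{split}
\Hess:=\sum_\sigma|G_\sigma|^2\prod_{j\in\sigma}x_j&=|N_{\rm tor}|^2\det\Big(\sum_ix_i\,b_i\otimes b_i\Big)\\
&=x_1\cdots x_k\,\det\Big(\sum_i\frac{\mu_i\otimes\mu_i}{x_i}\Big).
\end{split}
\end{equation}
The determinants are taken in integral bases of $M$ and $\g_\Z$.

\begin{lemma}\label{good} {\rm (Contribution of a fixed point)}
For each basis $\sigma$ there is a set $\Crit_\sigma$ of $|G_\sigma|$ solutions of the equations $x^d=Q^d$, $\pi_m(x)=m$ in the ring $\overline{\C(\t)}[[\K_\sigma]]$ such that
\[ \Tr_\sigma(f)=\sum_{x\in\Crit_\sigma}\frac{f(x)}{\Hess(x)}.\]
The constant term of $x_i$ is $\lambda_i$ for $i\in\sigma$, and zero otherwise.
\end{lemma}

\begin{proof}
We may assume that $f$ is a polynomial. Fix roots of the $\lambda_j$. For $i\notin\sigma$ expand $h_i=\prod_{j\in\sigma}x_j^{b_{ij}}$ as a power series in the $x_l$, $l\notin\sigma$. Good's form of Lagrange inversion \cite{good} says that the equations $x_i=s_ih_i(x)$ have a unique solution in power series in $s$ without constant term, and that for any power series $F$
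\[ \sum_{\ell\ge0}s^\ell\on{CT}(Fh^\ell x^{-\ell})=\frac{F(x)}{\det(\delta_{il}-s_i\partial_lh_i(x))}.\]

The lattice spanned by the $d^i$ contains $\g_\Z$ with index $|G_\sigma|$. For each character $\zeta$ of the quotient take $s_i=\zeta(d^i)Q^{d^i}$. This gives $|G_\sigma|$ distinct solutions of the stated equations. At each of them the matrix above has entries $\delta_{il}+x_i\sum_jb_{ij}b_{lj}/x_j$. Computing the last determinant of \eqref{hess} in the basis $d^i$ shows that
\[ \Hess=|G_\sigma|^2\prod_{j\in\sigma}x_j\,\det(\delta_{il}-s_i\partial_lh_i).\]
Take $F=f/\prod_{j\in\sigma}x_j$ and sum over $\zeta$. On the left only the degrees in $\g_\Z$ survive, and the sum is $|G_\sigma|^2\Tr_\sigma(f)$.
\end{proof}

\begin{notation} (Bezoutian)
Let $x,x'$ be the two sets of variables in $\mathcal R\otimes_{\Q[\g_\Z]}\mathcal R$. The rule $t^{b_i}=x_i/x_i'$ defines $t^v$ for all $v\in N$. Let $\varepsilon$ be the average of the $t^v$ over $v\in N_{\rm tor}$. Let $t_1,\dots,t_n$ correspond to a basis of a complement of $N_{\rm tor}$, and $\pi_1,\dots,\pi_n$ to the dual basis of $M$. Write
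\[ \varepsilon\,(\pi_a(x)-\pi_a(x'))=\varepsilon\sum_cB_{ac}(t_c-1),\]
and put
\[ B=|N_{\rm tor}|^2\varepsilon\det(B_{ac})=\sum_lB_l'\otimes B_l''.\]
Differentiating at $t=1$ gives $B(x,x)=\Hess(x)$. By Cramer's rule, for every $f\in\mathcal R$,
\begin{equation}\label{cramer}
(f(x)-f(x'))\,B\in\lan\pi_m(x)-\pi_m(x'),\ m\in M\ran.
\end{equation}
\end{notation}

\begin{proposition}\label{split} {\rm (Splitting formula)}
For every $Y$ and every $f\in\mathcal R$,
\begin{equation}\label{spliteq}
\sum_l\Tr(fB_l')\Tr(B_l'')=\Tr(f),\qquad\Tr(\Hess)=\dim H(I_Y).
\end{equation}
Each coefficient of the products on the left is a finite sum.
\end{proposition}

\begin{proof}
Each $\Tr_\sigma(f)$ is supported in a translate of $K_\sigma$. So Lemma \ref{pairs} gives the finiteness. It also shows that for $\sigma,\sigma'\in\Sigma$, the points of $\Crit_\sigma$ and $\Crit_{\sigma'}$ have coordinates in a common field of series. If $x\neq x'$ are two such points, then $B(x,x')=0$ by \eqref{cramer}. For $\sigma\ne\sigma'$ the two sets are disjoint, by their constant terms. By Lemma \ref{good},
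\[ \sum_l\Tr_\sigma(fB_l')\Tr_{\sigma'}(B_l'')=\sum_{x,x'}\frac{f(x)B(x,x')}{\Hess(x)\Hess(x')}=\delta_{\sigma\sigma'}\Tr_\sigma(f).\]
Also $\Tr_\sigma(\Hess)=|G_\sigma|$. Sum over the cones and set the equivariant parameters to zero.
\end{proof}

\begin{lemma}\label{idem} {\rm (The idempotent)}
Let $\F$ be any field of characteristic zero, and let $\Tr:\Jac(Q)\to\F$ be a linear form satisfying \eqref{spliteq}. Then $E=\sum_l\Tr(B_l')B_l''$ is idempotent. The radical of the form $\Tr(fg)$ is $(1-E)\Jac(Q)$. The algebra $E\Jac(Q)$ has dimension $\dim H(I_Y)$, and the trace of multiplication by $f$ on it is $\Tr(f\Hess)$.
\end{lemma}

\begin{proof}
By \eqref{cramer} we have $(f\otimes1)B=(1\otimes f)B$ in $\Jac(Q)^{\otimes2}$. So
\begin{equation}\label{proj} fE=\sum_l\Tr(fB_l')\,B_l''.\end{equation}
The first identity in \eqref{spliteq} now reads $\Tr(fE)=\Tr(f)$. Taking $f=E$ in \eqref{proj} then gives $E^2=E$. If $f$ is in the radical, then $fE=0$ by \eqref{proj}. The converse follows from $\Tr(fg)=\Tr(fgE)$.

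By \eqref{proj} the operator $g\mapsto fgE$ has finite rank, and its trace is $\sum_l\Tr(fB_l'B_l'')=\Tr(f\Hess)$. The case $f=1$ gives the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Unconditionally convergent series may be multiplied term by term. So $\Tr$ defines a linear form on $\Jac(Q)$ satisfying \eqref{spliteq}. The map $\F[\g]\to\Jac(Q)$ is onto, because some $d$ has all $d_i>0$. The first assertion now follows from Lemma \ref{idem}.

Suppose that $\omega$ is positive on $K_\sigma\setminus0$ for all $\sigma\in\Sigma$. So is $\omega-tc_1$ for some $t>0$. If $\alpha\in\Q[\g]$ is homogeneous and $\lan\alpha\ran_d\neq0$, then $d$ lies in some $K_\sigma$ and $c_1(d)=\deg\alpha-n$. Hence $\val\Tr(\alpha)\ge t(\deg\alpha-n)$. Since the form is non-degenerate on $E\Jac(Q)$, the powers of each $Ex_i$ tend to zero. So $E\Jac(Q)$ is supported at points with all $\val x_i>0$.

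Conversely, let $A$ be any finite-dimensional quotient of $\Jac(Q)$ supported at such points. For $v\in N$ choose a lift $\ell\in\Z^k$, and define a homomorphism $R[y]\to A$ by
\[ Q^{C_e}\mapsto q^{\omega(\delta_e)},\qquad y_i\mapsto q^{\omega(\epsilon_i-\Psi(b_i))},\qquad w_v\mapsto q^{\omega(\Psi(v)-\ell)}x^\ell.\]
The first two exponents are positive, and $\partial_mW$ maps to $\sum_i m(b_i)x_i=0$. Each $w_v$ is the element attached to a box element times a monomial in the $w_{b_i}$, $i\notin S$. So the images of the $w_v$ are bounded, and the map extends to $\widehat R$. By Theorem \ref{mainA}, $A$ is a quotient of the specialization of $(QH(Y),\star_\tau)$ to $\Lambda$. In particular $\dim A\le\dim H(I_Y)$. Since $E\Jac(Q)$ already has this dimension, it equals $\Jac_+$ and is isomorphic to that specialization.
\end{proof}

\section{Convergence and minimal model programs}\label{conv}

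We first determine the cone $\cC(Y)$, and then interpret part of it by the toric minimal model program.

\subsection{A criterion for convergence}
Let $\rho(f)$ be the coefficient of $Q^0$ in $\Tr(f)$. This is a linear form on $\C[\g][\mu_1^{-1},\dots,\mu_k^{-1}]$, and $\Tr(f)=\sum_d\rho(f\mu^{-d})Q^d$.

\begin{notation} (Flags, after \cite{sv})
Let $F_1\subset\dots\subset F_r=\g^\vee$ be a complete flag of subspaces spanned by weights, and put $\gamma_j=\sum_{\mu_i\in F_j}\mu_i$. We consider only flags for which the $\gamma_j$ form a basis. Let
\[ \mathfrak s(F)=\R_{>0}\gamma_1+\dots+\R_{>0}\gamma_{r-1}+\R\gamma_r.\]
Let $\rho_F(f)$ be the coefficient of $(\gamma_1\cdots\gamma_r)^{-1}$ in the expansion of $f/(\mu_1\cdots\mu_k)$ for $|\gamma_1|\ll\dots\ll|\gamma_r|$. Call $\omega$ \emph{regular} if it lies on the boundary of no $\mathfrak s(F)$.
\end{notation}

\begin{theorem}\label{flags} {\rm (Domain of convergence)}
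The set $\cC(Y)$ is an open convex cone. A regular class $\omega$ belongs to it if and only if $\rho$ is a linear combination of the $\rho_F$ with $\omega\in\mathfrak s(F)$.
\end{theorem}

\begin{proof}
By definition, $\omega\in\cC(Y)$ means that $\omega(d)\to\infty$ on the support of each $\Tr(f)$. So $\cC(Y)$ is a convex cone.

Every term in the expansion of a monomial $\mu^\ell$ has total degree at least $\sum_{\mu_i\in F_j}\ell_i$ in $\gamma_1,\dots,\gamma_j$, with equality for $j=r$. Fix a monomial $f$. It follows that on the set of $d$ with $\rho_F(f\mu^{-d})\ne0$, each $\gamma_j(d)$ is bounded below and $\gamma_r(d)$ is constant. So $\omega(d)\to\infty$ on this set when $\omega\in\mathfrak s(F)$. This proves sufficiency, for regular and non-regular $\omega$ alike.

Now let $\omega\in\cC(Y)$ be arbitrary. Choose a basis $\eta_1,\dots,\eta_r$ of $\g^\vee_\R$, and order $\g_\Q$ lexicographically by $(\omega,\eta_1,\dots,\eta_r)$. Let $\F$ be the field of series $\sum_{d\in\g_\Q}a_dQ^d$, $a_d\in\C$, with well-ordered support. It is algebraically closed and contains every $\Tr(f)$. So Lemma \ref{idem} applies.

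A point of $\Jac(Q)$ is an element $\xi\in\g\otimes\F$ with $\mu(\xi)^d=Q^d$ for $d\in\g_\Z$. Differentiate these equations using the logarithmic derivations of $\F$. By \eqref{hess} we get an identity of top-degree forms
\begin{equation}\label{forms}
{\rm d}\log Q=\frac{\Hess(\xi)}{\mu_1(\xi)\cdots\mu_k(\xi)}\,{\rm d}\xi.
\end{equation}
In particular $\Hess(\xi)\neq0$. By Lemma \ref{idem}, $\Tr(f)$ is a sum of terms $f(\xi)/\Hess(\xi)$ over finitely many such points.

Fix one of them. The valuations $\val\mu_i(\xi)\in\g_\Q$ satisfy $\sum_id_i\val\mu_i(\xi)=d$, so they span $\g_\Q$. Linear forms with distinct valuations at $\xi$ are linearly independent. Hence exactly $r$ valuations $\theta_1>\dots>\theta_r$ occur, and the subspaces $F_j=\{\val\ge\theta_j\}$ form a complete flag spanned by weights. With $\theta_{r+1}=0$ we have
\[ d=\sum_j\gamma_j(d)\,(\theta_j-\theta_{j+1}).\]
So the $\gamma_j$ are the basis dual to the $\theta_j-\theta_{j+1}$, and $\val\gamma_j(\xi)=\theta_j$. Since $\theta_j-\theta_{j+1}>0$ for $j<r$, the class $\omega'=\omega+s\eta_1+\dots+s^r\eta_r$ lies in $\mathfrak s(F)$ for small $s>0$.

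The ratios $\gamma_j(\xi)/\gamma_{j+1}(\xi)$ have positive valuation. So we may substitute $\xi$ in the expansion that defines $\rho_F$. For $a\neq0$ the form $\gamma^a\,{\rm d}\log\gamma_1\wedge\dots\wedge{\rm d}\log\gamma_r$ is exact, so its ratio to ${\rm d}\log Q$ has no constant term. By \eqref{forms}, the constant term of $f(\xi)/\Hess(\xi)$ is therefore $\rho_F(f)$ times a number independent of $f$. Summing over $\xi$ expresses $\rho$ as a combination of the $\rho_F$ with $\omega'\in\mathfrak s(F)$.

If $\omega$ is regular, these cones contain $\omega$, which proves necessity. In general we conclude that $\omega'\in\cC(Y)$. Since $\eta_1$ was an arbitrary non-zero vector, $\cC(Y)$ has no supporting hyperplane at $\omega$. So $\cC(Y)$ is open.
\end{proof}

\begin{remark} (Finiteness of the criterion)
An open convex set is determined by its regular points, and there are finitely many flags. The forms $\rho$ and $\rho_F$ vanish on $\mu^\ell$ unless $\sum\ell_i=n$ and the $\mu_i$ with $\ell_i\le0$ span $\g^\vee$. By partial fractions \cite{bv}, such forms are determined by their values on the monomials $\prod_{j\in\sigma}\mu_j$, for $\sigma$ a basis. On these monomials $\rho$ equals $1/|G_\sigma|$ if $\sigma\in\Sigma$, and zero otherwise. So the criterion is a finite system of linear equations.
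\end{remark}

\subsection{Running the program out of order}

\begin{notation}
\begin{enumerate}
\item (Lifetimes) Put $\omega_t=\omega-tc_1$ and $Y^t=X\qu_{\omega_t}G$ for $t\in\R$. The \emph{lifetime} $A_\sigma$ of a basis $\sigma$ is the open interval of $t$ for which $\omega_t$ is positive on $K_\sigma\setminus0$. It is bounded above. Call $\omega$ \emph{compatible} with $\Sigma$ if $A_\sigma\ne\emptyset$ for all maximal $\sigma\in\Sigma$. We do not ask that these intervals have a common point, which would make $\uY$ projective.

\item (Transitions) Call $\omega$ \emph{generic} if the line $\omega_t$ is contained in no hyperplane spanned by weights, and none of its points lies on two such hyperplanes. A \emph{transition} is an endpoint $t$ of a non-empty lifetime. Let $J_t$ be the set of $i$ such that $\mu_i$ is not in the hyperplane containing $\omega_t$.

\item (Pending transitions) For a set of indices $J$ put
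\[ \deg J=|J|-\sum_j\Psi_j\Big(\sum_{i\in J}b_i\Big).\]
For a primitive collection this is its usual degree. A transition $t$ is \emph{pending} for $Y$ if $\deg J_t>0$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{mmp} {\rm (Decomposition by transitions)}
If $\omega$ is compatible with $\Sigma$, then $\omega\in\cC(Y)$. If $\omega$ is also generic, then $QH^{\rm g}(Y,q^\omega)$ is the product of the local rings of $\Jac(q^\omega)$ at the critical points for which $\min_i\val x_i$ is a pending transition.
\end{theorem}

\begin{proof}
Choose $t_\sigma\in A_\sigma$ for each maximal $\sigma\in\Sigma$. For homogeneous $\alpha$, each $d$ in the support of $\Tr(\alpha)$ lies in some $K_\sigma$, and $c_1(d)$ is fixed. So $\omega(d)$ differs from $\omega_{t_\sigma}(d)$ by a bounded amount, and it tends to infinity. This proves convergence.

Call $J$ \emph{active at $t$} if $\omega_t$ is a non-negative combination of the $\mu_i$, $i\notin J$. Suppose that $J\notin\Sigma$ is active at $t$. Consider the vectors $\ell\in\R_{\ge0}^J$ whose support is not in $\Sigma$. They form a convex set. For such an $\ell$, the relation
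\[ d(\ell)=\ell-\Psi\Big(\sum_i\ell_ib_i\Big)\]
is a non-zero element of some $K_\sigma$ with $\sigma\in\Sigma$. Its entries outside $J$ are non-positive. Hence $\omega_t(d(\ell))\le0<\omega_{t_\sigma}(d(\ell))$, and so
\begin{equation}\label{sign} (t-t_\sigma)\,c_1(d(\ell))>0.\end{equation}
By continuity $c_1(d(\ell))$ has a constant sign, which is the sign of $\deg J$. In particular $\deg J'$ has the same sign for every $J'\subset J$ with $J'\notin\Sigma$.

Put $p(t)=1$ for pending transitions, and $p(t)=0$ for the other transitions and for $t=-\infty$. We claim that for every basis with non-empty lifetime $A_\sigma=(t',t'')$,
\begin{equation}\label{telescope}
p(t'')-p(t')=\begin{cases}1&\text{if }\sigma\in\Sigma,\\0&\text{if }\sigma\notin\Sigma.\end{cases}
\end{equation}
At a finite endpoint $t$, the class $\omega_t$ vanishes on a generator $d^i$ of $K_\sigma$. The set $\sigma\cup\{i\}$ is active at $t$, and it contains the support $J_t$ of $d^i$, which is not a cone.

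Suppose that $\sigma\in\Sigma$. Take $\ell=\epsilon_i+C\sum_{j\in\sigma}\epsilon_j$ with $C$ large. Then $d(\ell)=d^i$, so $\deg J_t$ has the sign of $c_1(d^i)$. This is positive at $t''$ and negative at $t'$. Suppose that $\sigma\notin\Sigma$. Then at each finite endpoint $\deg J_t$ has the sign of $\deg\sigma$. If $t'=-\infty$, this sign is negative by \eqref{sign}. This proves \eqref{telescope}.

The series $\Tr_\sigma$ does not depend on the fan containing $\sigma$. So \eqref{telescope} gives
\[ \Tr_Y=\sum_{t\text{ pending}}\big(\Tr_{Y^{t-s}}-\Tr_{Y^{t+s}}\big)\quad\text{for small }s>0.\]
The idempotent of Lemma \ref{idem} is linear in $\Tr$, so the idempotents satisfy the same identity. Apply the projective case of Theorem \ref{mainB} after rescaling the $x_i$ by $q^{t\pm s}$. It shows that the idempotent of $Y^{t\pm s}$ selects the points with $\min_i\val x_i>t\pm s$. This also holds when the quotient is empty, since such a point would express $\omega_{t\pm s}$ as a positive combination of the weights. Letting $s\to0$ proves the theorem.
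\end{proof}

If $Y=Y^0$, then \eqref{sign} shows that the pending transitions are those with $t>0$. This recovers the decomposition along the program given in \cite[Section 5]{gw}.

\begin{example}\label{fourfold} (A non-projective fourfold)
Start from Oda's threefold, with first Chern class $\omega^\circ$. By the description of the facets in Example \ref{oda}, $\omega^\circ$ is positive on all generators of all the cones $K_\sigma$, with one kind of exception. The class $C_i$ is a generator for the two cones adjacent to its wall, and $\omega^\circ(C_i)=0$.

Repeat the weight $\mu$ of $a_1'$ once, as in Lemma \ref{repeat}. The result is a smooth complete toric fourfold $Y$ with the same collection of cones $K_\sigma$. It is not projective, because $C_1+C_2+C_3=0$. Its first Chern class $c_1=\omega^\circ+\mu$ takes the values $-1,0,1$ on $C_1,C_2,C_3$.

Choose $\eta$ with $\eta(C_2)>0$. For each $i$ there is then $t_i$ with $(\eta-t_ic_1)(C_i)>0$. For small $s>0$ the class $\omega=\omega^\circ+s\eta$ is compatible: use the time $st_i$ if $C_i$ is a generator of $K_\sigma$, and the time $0$ for the other cones. Five of Oda's ten cones omit $a_1'$, and each of these is doubled. So $QH^{\rm g}(Y,q^\omega)$ is a factor of the Batyrev ring of dimension $15$.
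\end{example}

\begin{proof}[Proof of Theorem \ref{mainC}]
(1) By Theorem \ref{flags} only convergence over $\C$ remains. Let $\alpha$ be homogeneous and $c_1(d)=\deg\alpha-n$. The equivariant invariant is then a constant, so we may compute it from \eqref{local} at a fixed generic point of $\t$. Cauchy's estimate gives $|\lan\alpha\ran_d|\le C_\alpha C^{|d|}$. Since $\cC(Y)$ is open, $\omega(d)\ge c|d|-C'_\alpha$ on the support of $\Tr(\alpha)$. The constants $C$ and $c>0$ do not depend on $\alpha$. So all the series converge when $Cq^c<1$.

(2) This is Theorem \ref{mmp} together with Example \ref{fourfold}.

(3) For $d=hC_i$ with $h>0$ we have $Y_d=\P^{2h+1}$. The weights of $a_i,a_{i+1}'$ restrict to the hyperplane class, and those of $a_{i+1},a_i'$ to its negative. If $\mu$ is the weight of $a_i$, it follows that $\lan\mu^3\ran_{hC_i}=1$. Since $Q^{C_1}Q^{C_2}Q^{C_3}=1$, some $Q^{C_i}$ has absolute value at least one. For this $i$ the terms of $\Tr(\mu^3)$ do not tend to zero.

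A connected curve on which $c_1$ vanishes lies in a single $C_j$. So the stable maps of homology class $hC_i$ are the covers of $C_i$, and they form a proper stack. By the multiple cover formula \cite{manin}, the three-point invariant of $\mu,\mu,\mu$ in this class is $h^3/h^3=1$. The same terms therefore occur in $(\mu\star\mu,\mu)$, and this series diverges whatever its other coefficients are.
\end{proof}

\begin{thebibliography}{99}
\bibitem{agv} D. Abramovich, T. Graber, A. Vistoli, Gromov--Witten theory of Deligne--Mumford stacks, \emph{Amer. J. Math.} 130 (2008).
\bibitem{aov} D. Abramovich, M. Olsson, A. Vistoli, Twisted stable maps to tame Artin stacks, \emph{J. Algebraic Geom.} 20 (2011).
\bibitem{bat} V. Batyrev, Quantum cohomology rings of toric manifolds, \emph{Ast\'erisque} 218 (1993).
\bibitem{bm} V. Batyrev, E. Materov, Toric residues and mirror symmetry, \emph{Mosc. Math. J.} 2 (2002).
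\bibitem{bbs} A. Bia\l ynicki-Birula, A. Sommese, Quotients by $\C^*$ and $SL(2,\C)$ actions, \emph{Trans. Amer. Math. Soc.} 279 (1983).
\bibitem{bor} L. Borisov, Higher Stanley--Reisner rings and toric residues, \emph{Compos. Math.} 141 (2005).
\bibitem{bcs} L. Borisov, L. Chen, G. Smith, The orbifold Chow ring of toric Deligne--Mumford stacks, \emph{J. Amer. Math. Soc.} 18 (2005).
\bibitem{bv} M. Brion, M. Vergne, Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999).
\bibitem{brown} J. Brown, Gromov--Witten invariants of toric fibrations, \emph{Int. Math. Res. Not.} (2014).
\bibitem{ckl} H.-L. Chang, Y.-H. Kiem, J. Li, Torus localization and wall crossing for cosection localized virtual cycles, \emph{Adv. Math.} 308 (2017).
\bibitem{cs} K. Cieliebak, D. Salamon, Wall crossing for symplectic vortices and quantum cohomology, \emph{Math. Ann.} 335 (2006).
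\bibitem{ccit:twisted} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, Computing genus-zero twisted Gromov--Witten invariants, \emph{Duke Math. J.} 147 (2009).
\bibitem{ccit:mirror} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, A mirror theorem for toric stacks, \emph{Compos. Math.} 151 (2015).
\bibitem{ccit:hodge} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, Hodge-theoretic mirror symmetry for toric stacks, \emph{J. Differential Geom.} 114 (2020).
\bibitem{danilov} V. Danilov, The geometry of toric varieties, \emph{Russian Math. Surveys} 33 (1978).
\bibitem{fooo} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, Lagrangian Floer theory and mirror symmetry on compact toric manifolds, \emph{Ast\'erisque} 376 (2016).
\bibitem{fp} W. Fulton, R. Pandharipande, Notes on stable maps and quantum cohomology, in \emph{Algebraic geometry, Santa Cruz 1995}, Amer. Math. Soc., 1997.
\bibitem{giv} A. Givental, A mirror theorem for toric complete intersections, in \emph{Topological field theory, primitive forms and related topics}, Birkh\"auser, 1998.
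\bibitem{giv:frob} A. Givental, Symplectic geometry of Frobenius structures, in \emph{Frobenius manifolds}, Vieweg, 2004.
\bibitem{gw} E. Gonz\'alez, C. Woodward, Quantum cohomology and toric minimal model programs, \emph{Adv. Math.} 353 (2019), 591--646; arXiv:1207.3253.
\bibitem{good} I. J. Good, Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).
\bibitem{ghk} M. Gross, P. Hacking, S. Keel, Mirror symmetry for log Calabi--Yau surfaces I, \emph{Publ. Math. IH\'ES} 122 (2015).
\bibitem{iri:conv} H. Iritani, Convergence of quantum cohomology by quantum Lefschetz, \emph{J. Reine Angew. Math.} 610 (2007).
\bibitem{iri:big} H. Iritani, A mirror construction for the big equivariant quantum cohomology of toric manifolds, \emph{Math. Ann.} 368 (2017).
\bibitem{liu} C.-C. M. Liu, Localization in Gromov--Witten theory and orbifold Gromov--Witten theory, in \emph{Handbook of moduli II}, International Press, 2013.
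\bibitem{manin} Yu. Manin, Generating functions in algebraic geometry and sums over trees, in \emph{The moduli space of curves}, Birkh\"auser, 1995.
\bibitem{mp} D. Morrison, M. R. Plesser, Summing the instantons: quantum cohomology and mirror symmetry in toric varieties, \emph{Nuclear Phys. B} 440 (1995).
\bibitem{oda} T. Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.
\bibitem{ss} G. Scheja, U. Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, \emph{J. Reine Angew. Math.} 278/279 (1975).
\bibitem{sv} A. Szenes, M. Vergne, Toric reduction and a conjecture of Batyrev and Materov, \emph{Invent. Math.} 158 (2004).
\end{thebibliography}

\end{document}
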